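\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,enumitem}
\setlist{topsep=3pt,itemsep=2pt,parsep=0pt}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{procedure}[1]{%
  \par\medskip\noindent\hrule\vskip 2pt\noindent\textbf{#1}\par\nobreak\vskip 2pt
}{\vskip 2pt\hrule\par\medskip}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bn}{\mathcal{B}_n}
\newcommand{\dmin}{\delta_{*}}
\newcommand{\Round}{\textnormal{\scshape Round}}
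\newcommand{\Clocks}{\textnormal{\scshape Clocks}}
\newcommand{\Strong}{\textnormal{\scshape Strong}}
\newcommand{\Cycle}{\textnormal{\scshape Cycle}}

\title{\bf The Optimal Coin Complexity of\\ Combinatorial Bernoulli Factories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A combinatorial Bernoulli factory receives coins whose unknown biases form a point $x$ of a
polytope $P\subseteq[0,1]^d$, and returns a vertex of $P$ with expectation exactly $x$. Paes Leme
and Niazadeh recently showed that $O(d^{7/2}\dmin^{-3}\log(d/\dmin))$ expected flips suffice on
every affine slice of the cube, where $\dmin=\min_i\{x_i,1-x_i\}$. We lower this to $4d/\dmin$,
still in expected time polynomial in $d$ and $1/\dmin$ and with no knowledge of $\dmin$. We prove
that this bound is optimal up to a constant factor. For flow polytopes we remove the dependence on
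$\dmin$ altogether. In particular, a perfect matching can be sampled with $O(n^3\log n)$ expected
flips at \emph{every} doubly stochastic matrix, boundary included. The previous bound was
$O(n^{8}\dmin^{-2}\log(n/\dmin))$ and applied only in the interior.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{Bernoulli factory} observes flips of coins of unknown bias and produces a random output
whose law depends on those biases in a prescribed way
\cite{vonNeumann1951,KeaneOBrien1994}. No error is tolerated, so it is not enough to estimate the
biases and act on the estimates. This requirement is what makes factories useful, for instance in
reductions that must preserve incentive compatibility \cite{DHKN2021}.

In the combinatorial problem of Niazadeh, Paes Leme, and Schneider \cite{NPS2023}, the biases of
$d$ coins form an unknown point $x$ of a known polytope $P\subseteq[0,1]^d$. The goal is a random
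vertex $V$ of $P$ such that $\E V=x$. The leading example is the Birkhoff polytope $\Bn$ of
$n\times n$ doubly stochastic matrices, where $V$ is a perfect matching with given edge
probabilities. They proved that the problem is solvable precisely for \emph{affine slices} of the
cube,
\begin{equation}\label{eq:slice}
   P=\aff(P)\cap[0,1]^d,
\end{equation}
but their factories may need exponentially many flips. The first efficient factory is due to Paes
Leme and Niazadeh \cite{PLN2026}. With $T$ the number of input flips and
$\dmin=\min_i\{x_i,1-x_i\}$, their main theorem gives
\begin{equation}\label{eq:previous}
   \E[T]=O\!\left(\frac{d^{7/2}}{r\,\dmin^{2}}\log\frac{d}{r\dmin}\right)
   \subseteq O\!\left(\frac{d^{7/2}}{\dmin^{3}}\log\frac d{\dmin}\right)
\end{equation}
at every $x\in P\cap(0,1)^d$, where $r\in[\dmin,\frac12]$ is the largest value of $\dmin$ on $P$.
For $\Bn$ this is $O(n^8\dmin^{-2}\log(n/\dmin))$, or $O(n^{10}\log n)$ at the uniform matrix. Their
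algorithm runs forever if some $x_i$ is $0$ or $1$. To our knowledge \eqref{eq:previous} is the best
bound available.

We determine the correct worst-case dependence on $d$ and $\dmin$. We also show that for matchings
and flows no dependence on $\dmin$ is needed.

\subsection{Our results}

\paragraph{An optimal factory for affine slices.} Our main result is an algorithm that flips each
coin until it has shown two heads, then again until it has shown two tails, and makes no other use
of the coins. For every affine slice $P$ and every $x\in P\cap(0,1)^d$ it returns a vertex with mean
exactly $x$, and
\[
   \E[T]=\sum_{i=1}^d\frac{2}{x_i(1-x_i)}\ \le\ \frac{4d}{\dmin}.
\]
Its expected running time is polynomial in $d$, $1/\dmin$, and the encoding length of $P$
(Theorem~\ref{thm:main}). The improvement is in the number of flips. We make no claim to improve
the degree of the polynomial in the running time.

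The algorithm converts the waiting times into a random vector $t\in\R^d$ whose density depends on
$x$ through the factor $e^{-\langle x,t\rangle}$. If $t$ is moved orthogonally to $\aff(P)$, this
factor changes by an amount that is the same for all $x\in P$. We can therefore simulate, without
further flips, a mechanical system that preserves the law of $t$. Every point of its trajectory
yields an unbiased estimate of $x$. The violation of the linear constraints acts as the force on the
system. Since the momentum stays bounded, the time average of the estimates is nearly feasible
\emph{on every run}, and there is no failure event to correct.

\paragraph{A matching lower bound.} For every $d\ge3$ and every rational $\delta\le\frac13$ there
are a slice and a point with $\dmin=\delta$ at which any factory needs
$\lfloor d/3\rfloor/(3\delta)$ expected flips (Theorem~\ref{thm:lower}). The worst-case coin
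complexity of the problem is thus $\Theta(d/\dmin)$.

\paragraph{Strong factories of bounded cost.} A factory is \emph{strong} if it also works on the
boundary of the cube. For the polytope of flows in a network with $n$ nodes, $d$ arcs of unit
capacity, and integer demands, we give a strong factory with
\[
   \E[T]=O\bigl(nd\log(nd)\bigr)\qquad\text{for every }x\in P
\]
and polynomial expected running time (Theorem~\ref{thm:flows}). This is $O(n^3\log n)$ for perfect
matchings and $O(d\log d)$ for $k$-subsets of $d$ elements. It provides the combination of boundary
termination and polynomial cost that is left open in the closing remark of \cite{PLN2026}. The same
method gives every affine slice a strong factory whose expected cost is bounded by a constant
depending only on $P$ (Theorem~\ref{thm:bounded}).

\subsection{Related work}

\paragraph{Scalar factories.} The simulable functions of one coin were identified in
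\cite{KeaneOBrien1994}, and the number of flips they require is studied in
\cite{NacuPeres2005,Huber2016}, among others. The algorithm of \cite{PLN2026} is built on a scalar
factory for $p\mapsto cp$. Ours do not use one.

\paragraph{Combinatorial factories.} Explicit factories are known for $k$-subsets
\cite{Sampford1967}, matchings \cite{NPS2023}, and flows \cite{NPS2024}. The last two rest on an
identity for weighted spanning trees that we use as well. Paes Leme and Schneider \cite{Multi2023}
proved that every affine slice has a strong factory, without bounding its cost. For $k$-subsets with
$1<k<d-1$, a strong factory cannot have uniformly exponential tails \cite{NPS2023}. This is
consistent with our bounds, which concern the mean. From \cite{PLN2026} we take a reference point
computed by linear programming, and the plan of projecting an unbiased estimate onto $\aff(P)$ before
decomposing it into vertices. The recursion of Section~\ref{sec:recursion} splits off a constant
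fraction of the probability at each level, in the manner of \cite{KeaneOBrien1994,Multi2023}.

\paragraph{Estimation and Monte Carlo.} Attaching an exponential variable to each flip, so as to
obtain gamma-distributed waiting times and unbiased estimates, is an idea of Huber
\cite{HuberMean2017}. Our use of these waiting times is an instance of Rao--Blackwellization
\cite{Blackwell1947}. The update rule of Section~\ref{sec:dynamics} is the coordinate-wise integrator
of Nishimura, Dunson, and Lu \cite{NDL2020}, a relative of Creutz's microcanonical algorithm
\cite{Creutz1983}. They proved that it conserves volume and energy. What we add is a deterministic
bound on its time averages.

\paragraph{Loop-erased walks.} The decomposition of a circulation into the cycles erased from a
random walk is classical \cite{Kalpazidou1995}, and we derive the form we need from Wilson's theorem
\cite{Wilson1996}. Goel, Kapralov, and Khanna \cite{GKK2013} used loop-erased alternating walks to
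find a perfect matching in the support of a known doubly stochastic matrix.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:main} develops the optimal factory and
proves Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves the lower bound.
Section~\ref{sec:strong}, which is independent of these two, constructs the strong factories.
Appendix~\ref{app:bits} implements the algorithm of Section~\ref{sec:main} with finite precision.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Polytopes.} Throughout, $P=\{z\in[0,1]^d:Wz=b\}$ is nonempty and $W,b$ are rational. We
let $L$ be the linear space parallel to $\aff(P)$, and $\Pi$ and $\Pi_L$ the orthogonal projections
onto $\aff(P)$ and $L$. The only polyhedral algorithm we need, besides linear programming, is the
following. A rational $q\in P$ can be written as a rational convex combination of vertices in
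polynomial time \cite[Thm.~6.5.11]{GLS1988}. We let $\Round(q)$ draw a vertex according to these
weights, so that $\E[\Round(q)]=q$.

\paragraph{Input model.} Each flip of coin $i$ is an independent bit with mean $x_i$, and $1$ is
called heads. Auxiliary random bits do not count toward $T$. As in \cite{NPS2023}, an algorithm is a
possibly infinite decision tree, so the probability of reaching a given leaf has the form
\begin{equation}\label{eq:leaf}
   c\prod_{j=1}^d x_j^{a_j}(1-x_j)^{b_j},
\end{equation}
where $a_j$ and $b_j$ count the heads and tails of coin $j$ on the path to the leaf. A
\emph{factory} for $P$ halts almost surely with a vertex of mean $x$ for every $x\in P\cap(0,1)^d$.
A \emph{strong factory} does so for every $x\in P$.

\paragraph{Adding up costs.} We use Wald's identity in the following form. Suppose the decision to
call a subroutine is made before the call, and each call has conditional expected cost at most $c$.
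Then the expected total cost is at most $c$ times the expected number of calls.

\section{An optimal factory for affine slices}\label{sec:main}

In this section $x\in P\cap(0,1)^d$. Following \cite{PLN2026}, we solve the linear program that
maximizes $r$ subject to $Wu=b$ and $r\le u_i\le1-r$ for all $i$. The pair $(x,\dmin)$ is feasible,
so the optimal pair $(u,r)$ has $\dmin\le r\le\frac12$. Logarithms without a subscript are natural.

\subsection{From coins to clocks}\label{sec:clocks}

Given a coin of bias $p\in(0,1)$, flip it until its second head and let $N^+$ be the number of flips.
Then flip it afresh until its second tail and let $N^-$ be the number of these further flips. The
\emph{clock} of the coin is a sum of $N^+$ standard exponential variables minus a sum of $N^-$
others, all independent. For $t\in\R$ define
\[
   \nu(t)=(2+|t|)\,e^{\min(t,0)},\qquad
   \psi(t)=\frac{\nu'(t)}{\nu(t)}=
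   \begin{cases}\dfrac1{2+t}&t\ge0,\\[8pt] 1-\dfrac1{2-t}&t\le0.\end{cases}
\]
The function $\psi$ is $\frac14$-Lipschitz, and
\begin{equation}\label{eq:margin}
   \min\{\psi(t),\,1-\psi(t)\}=\frac1{2+|t|}.
\end{equation}

\begin{lemma}[The clock]\label{lem:clock}
The clock $t$ of a $p$-coin has density $f_p(t)=p^2(1-p)^2e^{-pt}\nu(t)$, and $\E\psi(t)=p$. It takes
$2/(p(1-p))$ flips in expectation.
\end{lemma}

\begin{proof}
A sum of standard exponentials, one for each flip up to the first head, is exponential with rate
$p$. So $t$ is the difference of independent gamma variables with shape $2$ and rates $p$ and $1-p$.
For $t\ge0$ its density is
\[
   \int_0^\infty p^2(t+s)e^{-p(t+s)}\,(1-p)^2s\,e^{-(1-p)s}\,ds=p^2(1-p)^2e^{-pt}(t+2).
\]
Exchanging $p$ and $1-p$ gives the formula for $t<0$. Since $f_p'=(\psi-p)f_p$ and $f_p$ vanishes at
$\pm\infty$, integration gives $\E\psi(t)=p$. Finally, $\E[N^++N^-]=2/p+2/(1-p)$.
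\end{proof}

\subsection{Moving the clocks}\label{sec:moving}

From now on $t\in\R^d$ is the vector of the $d$ clocks, and $\psi$ acts on each coordinate. Define
the \emph{potential}
\[
   \Phi(t)=\sum_{i=1}^d\bigl(u_it_i-\log\nu(t_i)\bigr),\qquad\text{so that}\qquad
   \nabla\Phi(t)=u-\psi(t).
\]
By Lemma~\ref{lem:clock}, $\psi(t)$ is a point of the cube with mean $x$, and the density of $t$ is
proportional to $\exp(-\Phi(t)-\langle x-u,t\rangle)$. The unknown term $\langle x-u,t\rangle$ is
constant along $L^\perp$, because $x-u\in L$. The space $L^\perp$ is spanned by the rational vectors
\[
   w_a=e_a-\Pi_Le_a\qquad(a\in[d]),
\]
which satisfy $\|w_a\|_2\le1$ and
\begin{equation}\label{eq:violation}
   (z-\Pi z)_a=\langle w_a,z-u\rangle\qquad\text{for all }z\in\R^d.
\end{equation}
So, up to sign, the derivatives of $\Phi$ along the $w_a$ are the coordinates of the displacement of
$\psi(t)$ from $\aff(P)$.

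This suggests averaging $\psi$ over the affine space $t+L^\perp$ with weight $e^{-\Phi}$. The average
is a conditional expectation of $\psi(t)$, so it is unbiased. It lies in the cube, and integration by
parts places it on $\aff(P)$. We do not know how to compute this high-dimensional integral exactly in
polynomial time, and it plays no role in the proof. We average along a single trajectory instead.

\subsection{A conservative dynamics}\label{sec:dynamics}

Draw \emph{momenta} $m_1,\dots,m_d$, independent of each other and of $t$, each a standard
exponential with a uniform sign. The \emph{energy} of the state $(t,m)$ is
\[
   H(t,m)=\Phi(t)+\|m\|_1+\frac{2d}r.
\]
We write $\mu_x$ for the law of the state. Its density on $\Omega=\R^d\times(\R\setminus\{0\})^d$ is
proportional to
\begin{equation}\label{eq:density}
   \exp\bigl(-H(t,m)-\langle x-u,t\rangle\bigr).
\end{equation}
For a step size $h>0$ and $a\in[d]$, \emph{update $a$} is the following map of $\Omega$. Put
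$\sigma=\sign(m_a)$ and $\Delta=\Phi(t+\sigma hw_a)-\Phi(t)$.
\begin{itemize}
\item If $|m_a|>\Delta$, \emph{move}: replace $t$ by $t+\sigma hw_a$ and $m_a$ by
  $\sigma(|m_a|-\Delta)$.
\item Otherwise, \emph{bounce}: replace $m_a$ by $-m_a$.
\end{itemize}
A \emph{sweep} performs updates $1,\dots,d$ in order. Updates conserve the energy, so the step size
and the number of sweeps may depend on the energy without introducing bias. We take
\begin{equation}\label{eq:params}
   B=\Bigl\lceil\frac{2H}r\Bigr\rceil+2d,\qquad h=\frac1{2B^2},\qquad M=20B^4.
\end{equation}

\subsection{The algorithm}

\begin{procedure}{$\Clocks$}
\begin{enumerate}[leftmargin=2em]
\item Form the clock $t_i$ of every input coin. Draw the momenta $m$, and compute $B,h,M$ from
  \eqref{eq:params}.
\item Perform $M$ sweeps with step size $h$. Let $t^0,\dots,t^{M-1}$ be the values of $t$ at the
  beginnings of the sweeps, and put $Z=\frac1M\sum_{j=0}^{M-1}\psi(t^j)$.
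\item Put $\tilde Z_i=\lfloor 2dB\,Z_i+U_i\rfloor/(2dB)$, with the $U_i$ independent and uniform on
  $[0,1)$. Return $\Round(\Pi\tilde Z)$.
\end{enumerate}
\end{procedure}

The randomized rounding in step 3 serves only to make the input of $\Round$ rational.

\begin{theorem}[Optimal factories on affine slices]\label{thm:main}
Let $P$ be a rational affine slice of $[0,1]^d$. For every $x\in P\cap(0,1)^d$, $\Clocks$ halts almost
surely and returns a vertex $V$ of $P$ with $\E V=x$. The number of input flips satisfies
\[
   \E[T]=\sum_{i=1}^d\frac2{x_i(1-x_i)}\ \le\ \frac{4d}{\dmin}.
\]
The algorithm can be run exactly from fair bits, with one call to $\Round$ and an expected number of
bit operations polynomial in $d$, $1/\dmin$, and the encoding length of $(W,b)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

We need three lemmas. The first says that the dynamics preserves the law of the state, the second
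that the energy confines the trajectory, and the third that the time average is nearly feasible.

\begin{lemma}[Invariance]\label{lem:invariance}
For every fixed $h>0$, each update preserves $H$ and $\mu_x$.
\end{lemma}

\begin{proof}
A move adds $\Delta$ to $\Phi$ and subtracts $\Delta$ from $|m_a|$, and a bounce changes neither. So
$H$ is preserved. The quantity $\langle x-u,t\rangle$ is preserved because $w_a\perp L$. By
\eqref{eq:density} it remains to show that update $a$ preserves Lebesgue measure.

Let $A\subseteq\Omega$ be the open set of states that move. Let $J$ be the identity outside $A$, and on
$A$ let it act by
\[
   (t,m_a)\ \longmapsto\ \bigl(t+\sigma hw_a,\ -\sigma(|m_a|-\Delta)\bigr).
\]
The update is $J$ followed by negation of $m_a$. The image under $J$ of a state in $A$ proposes the
step back to $t$, which changes the potential by $-\Delta$. As $|m_a|-\Delta>-\Delta$, this image lies
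in $A$, and $J$ maps it back to the original state. Thus $J$ is an involution. On each of the two sets
$A\cap\{\sigma=\pm1\}$ it has the form $(t,|m_a|)\mapsto(t+\text{const},\,|m_a|-\Delta(t))$, whose
Jacobian is $1$. So $J$ preserves Lebesgue measure.
\end{proof}

\begin{lemma}[Confinement]\label{lem:confine}
We have $d\le B/2$. At all times during the run, $2+|t_i|\le B$ and $|m_i|\le B$ for every $i$.
\end{lemma}

\begin{proof}
For $s\in\R$, two applications of $\log y\le y-1$ give
\[
   \log(2+|s|)=\log\frac{r(2+|s|)}2+\log\frac2r\ \le\ \frac{r|s|}2+\frac2r.
\]
Also $u_is-\min(s,0)\ge r|s|$, since $r\le u_i\le1-r$. Hence
$u_is-\log\nu(s)\ge r|s|/2-2/r$, and summing over the coordinates gives
\[
   H(t,m)\ \ge\ \frac r2\|t\|_1+\|m\|_1\ \ge\ 0.
\]
All three claims follow from \eqref{eq:params} and the conservation of $H$.
\end{proof}

\begin{lemma}[The time average]\label{lem:average}
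For every initial state in $\Omega$,
\[
   Z\in\Bigl[\frac1B,\,1-\frac1B\Bigr]^d\qquad\text{and}\qquad\|Z-\Pi Z\|_\infty\le\frac1{2B}.
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:margin} and Lemma~\ref{lem:confine}. For the second, fix $a$
and let $g(t)=\langle w_a,u-\psi(t)\rangle$ be the derivative of $\Phi$ along $w_a$. Then
$|g|\le\sqrt d$, and $g$ is $\frac14$-Lipschitz in the Euclidean norm. By \eqref{eq:violation},
\[
   (Z-\Pi Z)_a=-\frac1M\sum_{j=0}^{M-1}g(t^j).
\]

Let $m^j$ be the value of $m_a$ at the beginning of sweep $j$, and $m^M$ its final value. Let
$\sigma_j$ and $\Delta_j$ be the quantities computed by update $a$ in sweep $j$. By the mean value
theorem, $\Delta_j=\sigma_jh\gamma_j$, where $\gamma_j$ is the value of $g$ at a point of the proposed
step. An update displaces $t$ by at most $h$, so this point is within $dh$ of $t^j$, and
$\|t^{j+1}-t^j\|_2\le dh$. Therefore
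\begin{equation}\label{eq:slow}
   |\gamma_j-g(t^j)|\le\frac{dh}4,\qquad
   |\gamma_j-\gamma_{j'}|\le\frac{(j'-j+2)\,dh}4\le\frac34(j'-j)\,dh\quad\text{for }j<j'.
\end{equation}

\emph{Telescoping.} Let $\mathcal J$ be the set of sweeps in which update $a$ bounces. If
$j\notin\mathcal J$, then $m^{j+1}-m^j=-h\gamma_j$. If $j\in\mathcal J$, then $0<|m^j|\le\Delta_j$. In
that case $\gamma_j$ has sign $\sigma_j$, and
\[
   |m^{j+1}-m^j+h\gamma_j|=\bigl|\Delta_j-2|m^j|\bigr|\le\Delta_j=h|\gamma_j|.
\]
Summing over $j$ and using $|m^M-m^0|\le2B$, we get
\begin{equation}\label{eq:telescope}
   \Bigl|\sum_{j=0}^{M-1}\gamma_j\Bigr|\ \le\ \frac{2B}h+\sum_{j\in\mathcal J}|\gamma_j|.
\end{equation}

\emph{The bounces.} The sign of $m_a$ changes at every bounce of update $a$ and at no other time. So
if $j<j'$ are consecutive elements of $\mathcal J$, then $\gamma_j$ and $\gamma_{j'}$ have opposite
signs. By \eqref{eq:slow}, $|\gamma_j|\le|\gamma_j-\gamma_{j'}|\le\frac34(j'-j)dh$. The gaps $j'-j$
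sum to at most $M$, and the last bounce contributes at most $\sqrt d$. Hence
$\sum_{j\in\mathcal J}|\gamma_j|\le\frac34Mdh+\sqrt d$.

Combining this with \eqref{eq:slow} and \eqref{eq:telescope}, and using $d\le B/2$,
\[
   |(Z-\Pi Z)_a|\ \le\ dh+\frac{2B}{Mh}+\frac{\sqrt d}M
   \ \le\ \frac1{4B}+\frac1{5B}+\frac1{20B}=\frac1{2B}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Vertices.} We have $\|\tilde Z-Z\|_2\le\sqrt d/(2dB)\le1/(2B)$. Lemma~\ref{lem:average} then gives
\[
   \|\Pi\tilde Z-Z\|_\infty\le\|\Pi\tilde Z-\Pi Z\|_2+\|\Pi Z-Z\|_\infty\le\frac1B,
\]
and it also says that $Z$ is at distance at least $1/B$ from every facet of the cube. So the rational
point $\Pi\tilde Z$ lies in $\aff(P)\cap[0,1]^d=P$, and $\Round$ returns a vertex.

\emph{Exactness.} Fix an integer $\beta\ge1$. By Lemma~\ref{lem:invariance}, a sweep with step size
$1/(2\beta^2)$ preserves both $\mu_x$ and the set $\{B=\beta\}$. Thus, for $0\le j<20\beta^4$,
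\[
   \E\bigl[\one\{B=\beta\}\,\psi(t^j)\bigr]=\E\bigl[\one\{B=\beta\}\,\psi(t^0)\bigr].
\]
Average over $j$ and sum over $\beta$. The result is $\E Z=\E\psi(t^0)$, which equals $x$ by
Lemma~\ref{lem:clock}. Since $\E[\tilde Z\mid Z,B]=Z$ and $\Pi$ is affine,
$\E V=\Pi(\E\tilde Z)=\Pi x=x$.

\emph{Cost and termination.} Input coins are flipped only in step 1. Lemma~\ref{lem:clock} gives the
formula for $\E[T]$, and $x_i(1-x_i)\ge\dmin/2$ gives the upper bound. The number of sweeps is finite.

\emph{Bit complexity.} This is Lemma~\ref{lem:bits}.
\end{proof}

\section{A lower bound}\label{sec:lower}

The obstruction is that a factory may have to see a head of a coin before it can give the
corresponding coordinate a positive value. The argument is a quantitative version of the one used in
\cite{NPS2023} to show that \eqref{eq:slice} is necessary.

\begin{lemma}[Waiting for a head]\label{lem:head}
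Suppose that $P$ contains a point $y$ with $y_i=0$ and $0<y_j<1$ for all $j\ne i$. At every
$x\in P\cap(0,1)^d$, any factory for $P$ flips coin $i$ at least $1/\max_{z\in P}z_i$ times in
expectation.
\end{lemma}

\begin{proof}
Consider a leaf that has positive probability at $x$ and outputs a vertex $v$ with $v_i>0$. Suppose
that its path contains no head of coin $i$. Then its probability \eqref{eq:leaf} is a continuous
function of the biases that is positive at $y$. At the input
$(1-\varepsilon)y+\varepsilon x\in P\cap(0,1)^d$, this leaf keeps $\E V_i$ bounded away from $0$ as
$\varepsilon\downarrow0$. That contradicts $\E V_i=\varepsilon x_i$.

So at $x$, almost surely, $V_i>0$ only if coin $i$ has shown a head. If the coin is flipped $T_i$
times, the expected number of its heads is $x_i\E T_i$. Hence
$x_i=\E V_i\le(\max_{z\in P}z_i)\,x_i\E T_i$.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
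For every $d\ge3$ and every rational $\delta\in(0,\frac13]$, there are a rational affine slice $P$ of
$[0,1]^d$ and a point $x\in P$ with $\dmin=\delta$ at which every factory for $P$ has
\[
   \E[T]\ \ge\ \frac{\lfloor d/3\rfloor}{3\delta}.
\]
\end{theorem}

\begin{proof}
Let $Q=\{z\in[0,1]^3:z_1=z_2+z_3/(3\delta)\}$. Let $P$ be the product of $\lfloor d/3\rfloor$ copies of
$Q$ and at most two unit intervals. Let $x$ equal $(\frac23,\frac13,\delta)$ on each copy and $\frac12$
on the intervals. The third coordinate of a copy is at most $3\delta$ on $P$. Replacing that block of
$x$ by $(\frac12,\frac12,0)$ gives a point $y$ as in Lemma~\ref{lem:head}. So each of these
$\lfloor d/3\rfloor$ coins is flipped at least $1/(3\delta)$ times in expectation.
\end{proof}

\section{Strong factories of bounded cost}\label{sec:strong}

The polytope in Theorem~\ref{thm:lower} depends on $\delta$. For a fixed polytope, the expected cost
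need not grow at all as $x$ approaches the boundary. In this section $x$ is an arbitrary point of $P$.

A \emph{flow polytope} is given by a directed graph with $n$ nodes and $d$ arcs, with parallel arcs
allowed and no loops, and an integer $b_a$ for each node $a$. It consists of the $z\in[0,1]^d$ whose
outflow minus inflow at each node $a$ equals $b_a$. By total unimodularity, its vertices are its $0/1$
points.

\begin{theorem}[Flows]\label{thm:flows}
Every nonempty flow polytope has a strong factory that uses $O(nd\log(nd))$ expected flips at every
$x\in P$. Its expected running time is polynomial in $n$ and $d$.
\end{theorem}

\begin{corollary}[Perfect matchings and subsets]\label{cor:matching}
For $n\ge2$ there is a strong factory for $\Bn$ with $O(n^3\log n)$ expected flips at every doubly
stochastic matrix. For $d\ge2$ and integer $k$ there is a strong factory for
$\{z\in[0,1]^d:\sum_iz_i=k\}$ with $O(d\log d)$ expected flips at every point. Both run in polynomial
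expected time.
\end{corollary}

\begin{proof}
For $\Bn$, direct the edges of $K_{n,n}$ from left to right, with $b_a=1$ on the left and $b_a=-1$ on
the right. For subsets, join two nodes by $d$ parallel arcs and take $b=(k,-k)$.
\end{proof}

In comparison, Lemma~\ref{lem:head} shows that $n^2$ flips are necessary for matchings when $n\ge3$,
and that $d$ flips are necessary for subsets when $1\le k\le d-2$.

\begin{theorem}[Bounded cost on every slice]\label{thm:bounded}
Every rational affine slice $P$ has a strong factory with $\sup_{x\in P}\E_x[T]<\infty$.
\end{theorem}

\subsection{The idea}

We run a Markov chain on the vertices whose mean drifts toward $x$. A \emph{step of rate $\eta$} is a
procedure that, given any vertex $v$ and coins for any $x\in P$, halts almost surely and returns a
vertex with mean $v+\eta(x-v)$. After $k$ steps from a vertex $z$, the mean is
\begin{equation}\label{eq:drift}
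   x+\varepsilon(z-x),\qquad\varepsilon=(1-\eta)^k.
\end{equation}
We would like to cancel the small error by a recursive call at the point $x-\varepsilon(z-x)$. Near the
boundary this point may lie outside the cube. The remedy is to choose $z$ at random, using only values
that the coins have actually shown.

A \emph{trial of length $R$} flips every coin $R$ times. A vertex $z$ is \emph{witnessed} if, for every
$i$, coin $i$ showed a head whenever $z_i>0$ and a tail whenever $z_i<1$. The trial \emph{succeeds} if
some vertex is witnessed, and it then returns one, chosen by a fixed rule. We can now subtract $z_i$
from the number of heads, on average, simply by deleting one recorded flip.

\subsection{The algorithm}\label{sec:recursion}

Given a step of rational rate $\eta\in(0,1]$ and a trial length $R$, set
\[
   k=\lceil1/\eta\rceil\,\lceil\log_2(2dR^2)\rceil,\qquad
   \varepsilon=(1-\eta)^k\le\frac1{2dR^2}.
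\]

\begin{procedure}{$\Strong$}
One flip of \emph{perturbed coin $i$} is produced as follows, with fresh randomness each time.
\begin{enumerate}[leftmargin=2em]
\item[(i)] With probability $1-\varepsilon R$, return a flip of coin $i$. Otherwise run a trial.
\item[(ii)] If the trial returns a vertex $z$, draw a bit $\zeta$ with mean $z_i$. Overwrite the first
  recorded flip of coin $i$ that equals $\zeta$ with a new flip of coin $i$.
\item[(iii)] Whether or not the trial succeeded, return a uniformly chosen one of the $R$ recorded
  flips of coin $i$.
\end{enumerate}
The factory proceeds as follows.
\begin{enumerate}[leftmargin=2em]
\item With probability $\frac12$, run $\Strong$ with the perturbed coins as input and return its
  output.
\item Otherwise run a trial. If it fails, start $\Strong$ again on the same coins. If it returns $z$,
  take $k$ steps from $z$ and return the resulting vertex.
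\end{enumerate}
\end{procedure}

The flip to be overwritten in (ii) exists because $z$ is witnessed.

\begin{lemma}[From drift to exactness]\label{lem:bootstrap}
Suppose that, for every $x\in P$, a trial succeeds with probability at least $\frac34$, and a step from
any vertex uses at most $S$ flips in expectation. Then $\Strong$ is a strong factory for $P$ with
$\E[T]\le4(dR+kS)$ at every $x\in P$.
\end{lemma}

\begin{proof}
\emph{The perturbed coins.} Let $\mathcal S$ be the event that a trial succeeds, and let $z$ be the
vertex it then returns. After (ii), the recorded flips of coin $i$ have expected sum
$Rx_i+\E[\one_{\mathcal S}(x_i-z_i)]$. So the perturbed coins have biases
\begin{equation}\label{eq:perturbed}
   x'=x+\varepsilon\,\E\bigl[\one_{\mathcal S}(x-z)\bigr].
\end{equation}
This formula shows that $x'\in\aff(P)$. Also $x'\in[0,1]^d$, since its coordinates are biases of coins.
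By \eqref{eq:slice}, $x'\in P$, so the hypotheses hold at every depth of the recursion. A perturbed flip
uses at most $1+\varepsilon dR^2\le\frac32$ flips of the underlying coins in expectation.

\emph{Cost and termination.} Each call makes a further call with probability at most
$\frac12+\frac18$, and its remaining work ends almost surely. So $\Strong$ halts almost surely. Let
$C_j$ be the supremum over $x\in P$ of the expected number of flips when the algorithm is stopped
before its $(j+1)$st call. Then $C_0=0$ and
\[
   C_{j+1}\ \le\ \tfrac12\cdot\tfrac32\,C_j+\tfrac18\,C_j+\tfrac12(dR+kS).
\]
By induction $C_j\le4(dR+kS)$, and monotone convergence gives the bound on $\E[T]$.

\emph{Exactness.} Let $F(x)$ be the mean of the output, and let $s=\Prb[\mathcal S]$. By
\eqref{eq:drift},
\[
   F(x)=\tfrac12F(x')+\tfrac12(1-s)F(x)
        +\tfrac12\Bigl(sx+\varepsilon\,\E\bigl[\one_{\mathcal S}(z-x)\bigr]\Bigr).
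\]
By \eqref{eq:perturbed}, the identity map satisfies the same equation. Subtracting,
\[
   F(x)-x=\tfrac12\bigl(F(x')-x'\bigr)+\tfrac12(1-s)\bigl(F(x)-x\bigr).
\]
The finite number $\sup_{x\in P}\|F(x)-x\|_\infty$ is therefore at most $\frac58$ times itself, and so
it is $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flows}}

We supply the trial and the step, in one lemma each.

\begin{lemma}[The trial]\label{lem:trial}
On a flow polytope, a trial of length $R=n+3$ succeeds with probability at least $\frac34$, and it can
be carried out in polynomial time.
\end{lemma}

\begin{proof}
Let $\ell_e$ and $c_e$ be the smallest and largest outcomes of coin $e$. The witnessed vertices are the
integer flows with $\ell\le z\le c$, and one maximum-flow computation finds one if there is any. By
Hoffman's theorem \cite[Ch.~11]{Schrijver2003}, there is one if and only if every node set $A$ satisfies
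\begin{equation}\label{eq:hoffman}
   \sum_{e\text{ leaving }A}c_e-\sum_{e\text{ entering }A}\ell_e\ \ge\ \sum_{a\in A}b_a.
\end{equation}
Fix $A$. Put $(I_e,\xi_e)=(c_e,x_e)$ for arcs leaving $A$, and $(I_e,\xi_e)=(1-\ell_e,1-x_e)$ for arcs
entering $A$. The $I_e$ are independent bits with $\Prb[I_e=0]=(1-\xi_e)^R$. Since $x\in P$, the left
side of \eqref{eq:hoffman} minus the right side equals $\sum_e(I_e-\xi_e)$. This is an integer, so it is
at most $-1$ when \eqref{eq:hoffman} fails.

Let $\lambda=R-1$. We have $(1-\xi)^\lambda\le\exp(-\lambda\xi)$, and concavity gives
$(1-\xi)(1-\exp(-\lambda))\le1-\exp(-\lambda(1-\xi))$ for $\xi\in[0,1]$. Therefore
\[
   \E\exp(-\lambda I_e)=\exp(-\lambda)+(1-\xi_e)^{\lambda+1}\bigl(1-\exp(-\lambda)\bigr)
   \le\exp(-\lambda\xi_e).
\]
It follows that $\E\exp(-\lambda\sum_e(I_e-\xi_e))\le1$. By Markov's inequality, \eqref{eq:hoffman}
fails for $A$ with probability at most $\exp(-\lambda)$. Finally, $2^n\exp(-n-2)<\frac14$.
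\end{proof}

For a vertex $v$, the \emph{residual graph} $G_v$ is obtained by reversing the arcs with $v_e=1$. The
weights $f_e=|x_e-v_e|$ form a nonnegative circulation in $G_v$. To \emph{probe} an arc $e$ is to flip
its coin. The probe \emph{hits} if the outcome differs from $v_e$, which has probability $f_e$.

\begin{procedure}{$\Cycle(v)$}
\begin{enumerate}[leftmargin=2em]
\item Probe a uniformly random arc $e$. If the probe does not hit, return $v$.
\item Let $e$ lead from $a$ to $a'$ in $G_v$. Walk from $a'$ until $a$ is reached. At each node, probe
  uniformly random outgoing arcs of $G_v$ until one hits, and follow that arc. Erase the loops of the
  walk in chronological order, and add $e$ to obtain a directed cycle $C$.
\item With probability $1/|C|$, return $v$ with the coordinates in $C$ complemented. Otherwise return
  $v$.
\end{enumerate}
\end{procedure}

\begin{lemma}[The step]\label{lem:step}
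$\Cycle$ is a step of rate $1/d$, and it uses at most $n+1$ flips in expectation.
\end{lemma}

\begin{proof}
Complementing a directed cycle of $G_v$ turns $v$ into another $0/1$ flow, so the output is a vertex.
The support of a circulation is a disjoint union of strongly connected components. The walk stays in
the component of $e$. There it is an irreducible Markov chain that leaves a node $c$ through arc $e'$
with probability $f_{e'}/F(c)$, where $F(c)$ is the total weight leaving $c$. In particular it reaches
$a$ almost surely.

\emph{The mean.} Give a set of arcs the product of its $f$-values as weight. We use two known facts
about the spanning trees of the component that are directed toward $a$.
\begin{itemize}
\item Their total weight $\Theta$ does not depend on $a$. This follows from the matrix-tree theorem,
  since the Laplacian of a circulation has zero row and column sums \cite{NPS2023,NPS2024}.
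\item The loop-erased walk from $a'$ to $a$ has the law of the path from $a'$ to $a$ in such a tree,
  drawn with probability proportional to its weight. This is Wilson's theorem \cite{Wilson1996}. The
  normalizing factors $F(c)$ are the same for all trees and cancel.
\end{itemize}
Let $C$ be a directed cycle of the component. Let $\Theta_C$ be the total weight of the spanning forests
directed toward the node set of $C$. For $e\in C$, a tree contains the path $C\setminus\{e\}$ exactly
when it is the union of this path and such a forest. Hence
\[
   f_e\,\Prb[\text{step 2 produces }C\mid\text{step 1 hits }e]
   =\frac{\Theta_C}{\Theta}\prod_{e'\in C}f_{e'}=:\omega(C).
\]
The right side is the same for all $e\in C$. Summing over the cycles through a fixed arc $e$ gives
$\sum_{C\ni e}\omega(C)=f_e$. The procedure complements $C$ with probability
\[
   \sum_{e\in C}\frac1d\cdot\omega(C)\cdot\frac1{|C|}=\frac{\omega(C)}d.
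\]
So coordinate $e$ is complemented with probability $f_e/d$, and the output has mean $v+(x-v)/d$.

\emph{The cost.} Fix a node $a$ with $F(a)>0$. Step 1 hits an arc leaving $a$ with probability $F(a)/d$.
Given this, the arc and the subsequent walk form an excursion of the chain from $a$. Since $f$ is a
circulation, $F$ is a stationary measure of the chain. So the excursion visits each other node $c$ of
the component $F(c)/F(a)$ times in expectation. Each visit takes $\deg^+(c)/F(c)$ probes in
expectation, where $\deg^+$ is the out-degree in $G_v$. The excursion thus takes at most $d/F(a)$
probes in expectation. Each node $a$ contributes at most $1$ to the expected cost, and step 1
contributes $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
Apply Lemma~\ref{lem:bootstrap} with $R=n+3$, $\eta=1/d$, and $S=n+1$. Then $k=O(d\log(nd))$, and
$\E[T]\le4(dR+kS)=O(nd\log(nd))$.

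For the running time, count a flip as one operation. Let $A$ bound the expected time of a perturbed
flip and of the nonrecursive part of a call. The number $\varepsilon$ has polynomially many bits, so
$A$ can be taken polynomial in $n$ and $d$. Let $\tau_j$ be the supremum of the expected time of the
first $j$ calls, and let $C_j$ be as in the proof of Lemma~\ref{lem:bootstrap}. Then
$\tau_{j+1}\le\frac12(\tau_j+AC_j)+\frac18\tau_j+A+O(1)$. So $\tau_j=O(A(dR+kS))$ for all $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounded}}

\begin{proof}
We use induction on $\dim P$. If $P$ is a point, no flips are needed. Otherwise we verify the hypotheses
of Lemma~\ref{lem:bootstrap}.

\emph{The trial.} By Carath\'eodory's theorem, $x$ is a convex combination of vertices in which some
vertex $z$ has weight at least $1/(d+1)$. Then $x_i\ge z_i/(d+1)$ and $1-x_i\ge(1-z_i)/(d+1)$. There are
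finitely many vertices, so each of the at most $2d$ outcomes needed to witness $z$ has probability
bounded below by a positive constant depending only on $P$. A sufficiently large $R$ therefore works
for all $x$.

\emph{The step.} Fix a vertex $v$ and let $I=\{i:v_i\in\{0,1\}\}$. Define $D:L\to\R^I$ by
$(Dy)_i=(1-2v_i)y_i$. This map is injective, because $Dy=0$ implies $v\pm\theta y\in P$ for small
$\theta>0$. The set
\[
   Q_v=\Bigl\{q\in D(L):\sum_{i\in I}q_i=1\Bigr\}\cap[0,1]^I
\]
is a nonempty rational affine slice of dimension less than $\dim P$. By induction it has a strong
factory of expected cost at most some $K_v<\infty$. Choose a rational $\eta\in(0,1]$ so small that
$v+\eta|I|D^{-1}q\in P$ for each of the finitely many pairs of a vertex $v$ of $P$ and a vertex $q$ of
$Q_v$. This is possible because $D^{-1}q$ does not point out of the cube in any coordinate of $I$.

Let $f=D(x-v)$, so that $f_i=|x_i-v_i|$. A probe now flips a uniformly random coin $i\in I$, and hits
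if the outcome differs from $v_i$. It hits with probability $\pi=\|f\|_1/|I|$. If $\pi>0$, probing until
the first hit takes $1/\pi$ flips in expectation and yields an index with law $f/\|f\|_1\in Q_v$.
Testing whether this index equals $i$ simulates coin $i$ for the point $f/\|f\|_1$.

The step makes one probe, and returns $v$ unless the probe hits. After a hit, it runs the factory for
$Q_v$ on the simulated coins to obtain a vertex $q$, and returns $\Round(v+\eta|I|D^{-1}q)$. Its mean is
\[
   v+\pi\,\eta|I|\,D^{-1}\bigl(f/\|f\|_1\bigr)=v+\eta(x-v),
\]
and its expected cost is at most $1+\pi\cdot K_v/\pi=1+K_v$. If $\pi=0$, then $x=v$, and the step
returns $v$ after one flip.
\end{proof}

\begin{remark}
The constant in Theorem~\ref{thm:bounded} cannot be bounded in terms of $d$ alone, by
Theorem~\ref{thm:lower}. We do not know whether it can be made polynomial in $d$ whenever $W$ is totally
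unimodular and $b$ is integral.
\end{remark}

\section*{AI Disclosure}

This paper, including its proofs, was produced by an AI model. The results have not been formally
verified.

\appendix
\section{Finite precision}\label{app:bits}

The description of $\Clocks$ involves real numbers. We simulate it exactly by revealing their digits
only when needed.

\begin{lemma}\label{lem:bits}
$\Clocks$ can be simulated exactly with fair bits and the same input flips. The expected number of bit
operations is polynomial in $d$, $1/\dmin$, and the encoding length of $(W,b)$.
\end{lemma}

\begin{proof}
\emph{The simulation.} Represent each standard exponential as $-\log U$ with $U$ uniform. Draw the
binary digits of these variables, and of the $U_i$ in step 3, on demand. Let $\Xi$ be the sum of all
$T+d$ exponentials. Any one of them is determined to within $2^{-k}$ by $O(k+\Xi)$ digits.

The algorithm makes three kinds of discontinuous decisions: the ceiling in \eqref{eq:params}, the tests
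$|m_a|>\Delta$, and the floors in step 3. Given the earlier decisions, the current $t$ is $t^0$ plus $h$
times a known integer combination of the $w_a$, with coefficients of size at most $M$. Each momentum is,
up to sign, its initial value plus a signed sum of at most $2M$ values of $\Phi$ at such points. The
partial derivatives of $\Phi$ and $\psi$ are bounded by $1$, so approximation errors only add up. Every
tested quantity can therefore be computed to within $2^{-k}$ in time polynomial in $k$, $B$, $T$, $\Xi$,
and the encoding length.

We increase $k$ until each decision is certain. Let $\gamma$ be the least distance between a tested
quantity and a threshold, capped at $\frac12$. The total time is bounded by a fixed polynomial in $B$,
$T$, $\Xi$, $\log(1/\gamma)$, and the encoding length. By H\"older's inequality, it suffices to bound
each fixed moment of these four variables by a polynomial in $d/\dmin$.

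\emph{The variables $T$, $\Xi$, and $B$.} The count $T$ is a sum of $4d$ geometric variables with
success probabilities at least $\dmin$. Likewise, $\Xi$ is a sum of $5d$ exponential variables with rates
at least $\dmin$. Since $\Phi(t)\le\|t\|_1$, we have $H\le\Xi+2d/r$. Together with $r\ge\dmin$ this
gives $B=O(\Xi/\dmin+d/\dmin^2)$. All three variables thus have the required moments.

\emph{The variable $\gamma$.} Let $0<\theta<\frac12$. Given everything except $|m_1|$, the quantity
$2H/r$ is a constant plus an exponential variable of rate $r/2\le\frac14$. It is therefore within
$\theta$ of an integer with probability $O(\theta)$. Each of the $d$ floors has its argument within
$\theta$ of an integer with probability $2\theta$.

For the tests, fix an integer $\beta$. By Lemma~\ref{lem:invariance}, on the event $\{B=\beta\}$ the
state before any given update is distributed as $\mu_x$ restricted to $\{B=\beta\}$. Under $\mu_x$,
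$|m_a|$ is a standard exponential independent of $t$ and $\sign(m_a)$, which determine $\Delta$ for the
step size $1/(2\beta^2)$. So the probability that $B=\beta$ and a given test is within $\theta$ of its
threshold is at most $2\theta$. There are $dM\le10\beta^5$ tests. Sum over $\beta\le\theta^{-1/7}$, and
use Markov's inequality for $B>\theta^{-1/7}$. This gives
\[
   \Prb[\gamma\le\theta]=O(d+\E B)\,\theta^{1/7}.
\]
Hence $\gamma>0$ almost surely, and $\log(1/\gamma)$ has an exponential tail beyond
$O(\log(d/\dmin))$.
\end{proof}

\end{document}
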